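\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}
\newcommand{\hD}{\widehat D}
\newcommand{\TV}{\operatorname{TV}}

\title[Sharp Coercivity of ENO Entropy Dissipation]{Sharp Coercivity of ENO Entropy Dissipation:\\ Exact Exponents and Admissible Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65M12, 26D10; Secondary 35L65, 41A15}

\begin{document}

\begin{abstract}
The ENO--TV conjecture asks whether the entropy dissipation of order-$k$ essentially non-oscillatory (ENO) reconstruction controls the $(k+1)$st powers of the jumps of bounded data. Li and Wu proved that it does for $k=2$ and odd $k$, and that it does not for even $k\ge4$.

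This paper determines, for every order and every quasi-uniform mesh, all Gagliardo--Nirenberg inequalities between an $\ell^p$ norm of a difference of the data, an $\ell^q$ norm of the data, and the dissipation. In particular, the optimal exponent at even orders $k\ge4$ is $k+2$. At these orders the best constant for the conjectured exponent grows like the square root of the number of cells. At every order, the conjectured estimate becomes true when one factor of the amplitude is replaced by the total variation. The main tool is the inequality $\|f^{(s)}\|_{L^\infty}^2\le C_s\int|ff^{(2s+1)}|$ for compactly supported $f$, which we prove using the M\"obius invariance of its right-hand side. Finally, among meshes with bounded adjacent-cell ratios, we characterize by a three-cell condition those on which an ENO--TV estimate holds with some finite exponent.
\end{abstract}

\maketitle
\tableofcontents

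\section{Introduction}\label{sec:intro}

Convergence proofs for high-order approximations of a conservation law $u_t+f(u)_x=0$ rarely have a total variation bound at their disposal. They rely instead on weak-BV estimates, which bound a power of the cell-to-cell jumps by the entropy that the scheme dissipates. In the TeCNO schemes of Fjordholm, Mishra, and Tadmor \cite{FMTtecno}, this dissipation comes from the ENO reconstruction of Harten, Engquist, Osher, and Chakravarthy \cite{Harten}.

Consider a mesh of cells $I_i=(x_{i-1/2},x_{i+1/2})$ with widths $h_i>0$, where $x_{i+1/2}\to\pm\infty$ as $i\to\pm\infty$. We call it \emph{$\Lambda$-quasi-uniform} if $\sup h_i\le\Lambda\inf h_i$, and \emph{$\Lambda$-graded} if $\Lambda^{-1}\le h_{i+1}/h_i\le\Lambda$ for all $i$. For compactly supported real cell averages $\bar u$, put
\[
a_i:=\bar u_{i+1}-\bar u_i,\qquad U:=\|\bar u\|_{\ell^\infty},\qquad \TV(\bar u):=\sum_i|a_i|.
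\]
Let $\Delta p_{i+1/2}$ be the jump at $x_{i+1/2}$ of the ENO reconstruction of order $k\ge2$. By the sign property \cite{FMT}, every term of the \emph{ENO dissipation}
\[
Q_k(\bar u):=\sum_i a_i\,\Delta p_{i+1/2}
\]
is nonnegative. Fjordholm's ENO--TV conjecture \cite{FjThesis,FjHandbook} is the case $p=k+1$, on a uniform grid, of the estimate
\begin{equation}\label{eq:enotv}
\sum_i|a_i|^p\le C\,U^{p-2}Q_k(\bar u),\qquad 2\le p<\infty.
\end{equation}

The second-order case is proved in \cite[Section~4.4]{FjHandbook} and applied in \cite{CF}. Li and Wu \cite[Theorem~A]{LW} settled the other orders: the conjecture is true for odd $k$ and false for even $k\ge4$. They extended this dichotomy to the class of quasi-uniform meshes, and constructed a graded mesh on which \eqref{eq:enotv} fails for every $p$ \cite[Theorem~B]{LW}. Their results lead to three questions.
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=*,itemsep=0.3em]
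\item \emph{Exactly which norms does ENO dissipation control?}
\item \emph{By how much does the conjecture fail at even orders, and on which data does it survive?}
\item \emph{On which meshes does some estimate of the form \eqref{eq:enotv} hold?}
\end{enumerate}

We answer the first question for all inequalities of Gagliardo--Nirenberg type, the second in terms of support size and total variation, and the third for all graded meshes. We start from the localization theorem of \cite{LW}, by which $Q_k$ behaves like $\int|u'||u^{(k)}|$. Integration by parts extracts from this functional a quadratic energy of order $\lfloor k/2\rfloor+1$. At odd orders this energy, found in \cite{LW}, accounts for all the inequalities in question. At even orders it does not, and the missing information is a \emph{pointwise} bound on the derivative of order $k/2$. We obtain it from the inequality
\begin{equation}\label{eq:key}
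\|f^{(s)}\|_{L^\infty(\mathbb R)}^2\le C_s\int_{\mathbb R}|f\,f^{(2s+1)}|\,dx,
\qquad f\in C_c^\infty(\mathbb R;\mathbb R),\quad s\ge0.
\end{equation}
The cases $s=0,1$ are elementary, but we know of no earlier proof for $s\ge2$. The closest work known to us is that of Marbach \cite{Marbach}. He proves interpolation inequalities containing a product of derivatives whose orders do not exceed the order being estimated, and asks what happens without that restriction.

Li and Wu also announce a companion preprint \cite{LWcomp} containing two weaker coercive estimates valid at every order. These are not stated in \cite{LW}, and the preprint was not available to us. The sufficiency of $p=k+2$ in \eqref{eq:enotv} takes only one more integration by parts than their odd-order argument, so it may be among them, and we claim no priority for that step. Since Theorem~\ref{thm:A} is an equivalence, it contains every valid estimate of the form \eqref{eq:GNQ} below.

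\subsection{The full range of coercivity}

Let $\mathcal W_j^{(r)}:=[x_{j-1/2},x_{j+r+1/2}]$, and let $H_j^{(r)}$ be its length. The divided differences of the cell averages and their scale-free magnitudes are
\begin{equation}\label{eq:dd}
D_j^{(0)}:=\bar u_j,\qquad
D_j^{(r)}:=\frac{D_{j+1}^{(r-1)}-D_j^{(r-1)}}{H_j^{(r)}},\qquad
\hD_j^{(r)}:=\bigl(H_j^{(r)}\bigr)^r\,\bigl|D_j^{(r)}\bigr|.
\end{equation}
Thus $\hD^{(0)}=|\bar u|$ and $\hD^{(1)}=|a|$. On a uniform grid, $\hD^{(r)}$ is a constant multiple of the modulus of the $r$th forward difference of $\bar u$.

\begin{lettertheorem}[Exact range of ENO coercivity]\label{thm:A}
Fix a $\Lambda$-quasi-uniform mesh and integers $k\ge2$, $r\ge0$. Let $1\le p,q\le\infty$ and $0\le\theta\le1$, and set
\[
\delta:=\frac{1-\theta}{q}+\frac\theta2-\frac1p .
\]
There is a constant $C$ such that
\begin{equation}\label{eq:GNQ}
\|\hD^{(r)}\|_{\ell^p}\le C\,\|\bar u\|_{\ell^q}^{1-\theta}\,Q_k(\bar u)^{\theta/2}
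\end{equation}
for all compactly supported $\bar u$ if and only if $\delta\ge\delta_*(\theta)$, where
\begin{equation}\label{eq:deltastar}
\delta_*(\theta):=
\begin{cases}
\max\bigl\{0,\ \frac{k+1}2\theta-r\bigr\},& k=2\text{ or $k$ odd},\\[1mm]
\max\bigl\{0,\ \frac{k+1}2\theta-r,\ \frac{k+2}4\theta-\frac r2\bigr\},& k\ge4\text{ even}.
\end{cases}
\end{equation}
The constant depends on the mesh only through $\Lambda$. In particular, \eqref{eq:enotv} holds if and only if $p\ge p_k$, where $p_k:=k+2$ for even $k\ge4$ and $p_k:=k+1$ otherwise.
\end{lettertheorem}

The last assertion is the case $r=1$, $q=\infty$, $\theta=2/p$, and the parity dichotomy of \cite{LW} is its further specialization to $p=k+1$. The theorem also covers $q=2$, the norm that the quadratic entropy controls without any assumption of uniform boundedness.

\subsection{The size of the even-order failure}

The second theorem measures the defect in the conjecture. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Unless stated otherwise, the constants depend only on $k$, $\Lambda$, and the fixed exponents.

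\begin{lettertheorem}[Growth of the best constants]\label{thm:B}
Fix a $\Lambda$-quasi-uniform mesh and $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item All compactly supported data satisfy
\begin{equation}\label{eq:repaired}
\|a\|_{\ell^\infty}^k\lesssim U^{k-2}Q_k(\bar u),
\qquad
\sum_i|a_i|^{k+1}\lesssim \TV(\bar u)\,U^{k-2}Q_k(\bar u).
\end{equation}
For even $k\ge4$, $p=k+1$, and $V\ge2$, the best constant in \eqref{eq:enotv} over data with $\TV(\bar u)\le VU$ is $\asymp V$.
\item For $2\le p<\infty$ and $M\ge1$, the best constant $K_{k,p}(M)$ in \eqref{eq:enotv} over data supported in $M$ consecutive cells satisfies
\[
K_{k,p}(M)\asymp
\begin{cases}
M^{\max\{0,\;k+1-p\}},& k=2\text{ or $k$ odd},\\
M^{\max\{0,\;k+1-p,\;(k+2-p)/2\}},& k\ge4\text{ even}.
\end{cases}
\]
In particular, $K_{k,k+1}(M)\asymp\sqrt M$ for every even $k\ge4$.
\end{enumerate}
\end{lettertheorem}

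By part (i), the original conjecture is true at every order for data with a bounded number of monotone pieces. For comparison with part (ii), the counterexamples of \cite[Section~4]{LW} give the lower bound $M^{1/(k-1)}$, or $M^{1/(k-2)}$ after their number of blocks is optimized. On uniform grids both theorems also apply to ENO interpolation, whose dissipation is comparable to $Q_k$ by \cite[Proposition~6.1]{LW}.

\subsection{A characterization of admissible meshes}

For $l\le n$, write $H_{l,n}:=h_l+\dots+h_n$. Given $0<\gamma\le1$, we say that the mesh satisfies the \emph{three-cell condition} with exponent $\gamma$ if there is a constant $\Gamma$ such that
\begin{equation}\label{eq:three}
\frac{h_i}{H_{l,n}}\le\Gamma\left(\frac{\max\{h_l,h_n\}}{H_{l,n}}\right)^{\gamma}
\qquad\text{whenever } l\le i\le n.
\end{equation}

\begin{lettertheorem}[Meshes that admit an ENO--TV estimate]\label{thm:C}
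Fix a $\Lambda$-graded mesh and $k\ge2$. Estimate \eqref{eq:enotv} holds for some finite $p$ if and only if \eqref{eq:three} holds for some $\gamma$. More precisely:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item condition \eqref{eq:three} implies \eqref{eq:enotv} for every $p>2k/\gamma$;
\item estimate \eqref{eq:enotv} implies \eqref{eq:three} with $\gamma=2/p$.
\end{enumerate}
\end{lettertheorem}

The admissible class is therefore independent of the order. It contains every graded mesh whose widths are monotone, or first decrease and then increase, since these satisfy \eqref{eq:three} with $\gamma=1$. The counterexample in \cite[Theorem~B(ii)]{LW} places large cells between two much finer regions. Theorem~\ref{thm:C} shows that, in the quantitative sense of \eqref{eq:three}, this is the only obstruction.

\subsection{Organization of the paper}

Section~\ref{sec:local} recalls the localization theorem and passes from sequences to smooth functions. Section~\ref{sec:pointwise} proves \eqref{eq:key}. Section~\ref{sec:coercivity} derives the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:sharp} shows that they are sharp. Theorem~\ref{thm:C} is proved in Section~\ref{sec:mesh}. Section~\ref{sec:conclusion} concludes, and the appendix constructs the smooth lift.

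\section{Localized dissipation and a smooth lift}\label{sec:local}

Throughout this section the mesh is $\Lambda$-graded.

\subsection{Divided differences and the ENO rule}

We shall use three elementary properties of \eqref{eq:dd}. Put $A_j:=\max_{0\le l<k}|a_{j+l}|$.

\begin{lemma}[Divided differences]\label{lem:dd}
Let $r\ge0$ and $j\in\mathbb Z$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\hD_j^{(r+1)}\lesssim\hD_j^{(r)}+\hD_{j+1}^{(r)}$. In particular, $\hD_j^{(k)}\lesssim A_j$.
\item If $\bar u_j=\dots=\bar u_{j+r-1}=0$, then $\hD_j^{(r)}\ge|\bar u_{j+r}|$.
\item If $\bar u_j,\dots,\bar u_{j+r}$ are the cell averages of $v\in W^{r,\infty}(\mathcal W_j^{(r)})$, then $(r+1)!\,D_j^{(r)}$ is the mean of $v^{(r)}$ against a probability density on $\mathcal W_j^{(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the recursion, since the window lengths involved are comparable. In (b), $D_j^{(r)}$ equals $\bar u_{j+r}$ divided by $r$ lengths, each at most $H_j^{(r)}$. In (c), $D_j^{(r)}$ is the ordinary divided difference of order $r+1$ of a primitive of $v$ at the interfaces of the window, and the Hermite--Genocchi formula applies.
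\end{proof}

The ENO stencil of cell $i$ is grown from $\{i\}$. If the current stencil is $\{j,\dots,j+l-1\}$ with $l<k$, one adds $j-1$ when $|D_{j-1}^{(l)}|<|D_j^{(l)}|$, and $j+l$ otherwise. Let $\sigma_i$ be the first index of the final stencil, and let $p_i$ be the polynomial of degree less than $k$ with the prescribed averages on that stencil. Then $\Delta p_{i+1/2}=(p_{i+1}-p_i)(x_{i+1/2})$.

\subsection{Localization}

The following result is our only input concerning stencil selection.

\begin{proposition}[Localization of Li and Wu]\label{prop:loc}
For compactly supported data,
\begin{equation}\label{eq:loc}
Q_k(\bar u)\asymp\sum_jA_j\hD_j^{(k)}\gtrsim\sum_j\bigl(\hD_j^{(k)}\bigr)^2.
\end{equation}
\end{proposition}

\begin{proof}
On any mesh, the sets $B_i:=[\sigma_i,\sigma_{i+1})\cap\mathbb Z\subset\{i-k+1,\dots,i\}$ partition $\mathbb Z$ \cite[Lemma~5.2]{LW}. On quasi-uniform meshes, Proposition~5.3, the proof of Corollary~5.5, and Lemma~5.7 of \cite{LW} give, for each $i$,
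\begin{equation}\label{eq:loc-i}
a_i\,\Delta p_{i+1/2}\asymp\sum_{j\in B_i}A_j\hD_j^{(k)},
\end{equation}
with constants depending only on $k$ and the quasi-uniformity ratio. Both sides involve only the cells $i-k+1,\dots,i+k$. On a $\Lambda$-graded mesh these cells extend to a $\Lambda^{2k-1}$-quasi-uniform mesh, so \eqref{eq:loc-i} remains valid. Now sum over $i$ and use Lemma~\ref{lem:dd}(a).
\end{proof}

\subsection{The smooth lift}

The next lemma is a cellwise version of the lift in \cite[Theorem~5.9]{LW}, with one more derivative under control. It is proved in Appendix~\ref{app:lift}.

\begin{lemma}[Smooth lift]\label{lem:lift}
For compactly supported $\bar u$ there is a real $S\in C_c^\infty(\mathbb R)$ such that, for every $j$,
\begin{align}
\|S\|_{L^\infty(I_j)}&\lesssim\max_{0\le l\le k}|\bar u_{j+l}|,\label{eq:L0}\\
h_j\|S'\|_{L^\infty(I_j)}&\lesssim A_j,\label{eq:L1}\\
h_j^l\|S^{(l)}\|_{L^\infty(I_j)}&\lesssim\hD_j^{(k)}&&(l=k,\,k+1),\label{eq:Lk}\\
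\hD_j^{(r)}&\lesssim h_j^{r-1}\|S^{(r)}\|_{L^1(I_j)}&&(0\le r<k).\label{eq:Lr}
\end{align}
\end{lemma}

\section{Even orders: a pointwise energy inequality}\label{sec:pointwise}

This section concerns only real functions on the line, and its constants depend only on $s$.

\begin{theorem}[Pointwise energy inequality]\label{thm:key}
Inequality \eqref{eq:key} holds for every integer $s\ge0$.
\end{theorem}

The difficulty is that the weight $|f|$ may vanish on a complicated set. We pass to a scale on which $|f|$ dominates a polynomial of degree less than $s$. On that scale, a point value of $f^{(s)}$ is controlled by a local average. A M\"obius change of variable then brings the points at infinity to a finite distance, and a weighted energy identity bounds the average.

\subsection{A polynomial minorant}

The first lemma combines the divided-difference proof of sublevel set estimates \cite{CCW,Rogers} with a choice of weighted Fekete points.

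\begin{lemma}[Polynomial minorant]\label{lem:minorant}
Let $\ell\ge0$, and let $f\in C^\ell[-1,1]$ satisfy $|f^{(\ell)}|\ge1$. There are $z_1,\dots,z_\ell\in[-1,1]$ such that $\omega(x):=\prod_{j=1}^\ell(x-z_j)$ satisfies $|\omega|\le(\ell+1)!\,|f|$ on $[-1,1]$.
\end{lemma}

\begin{proof}
For $\ell=0$ take $\omega=1$. Otherwise let $\eta>0$ and $w:=|f|+\eta$, and let $(z_1,\dots,z_\ell)$ maximize
\[
\Phi(z_1,\dots,z_\ell):=\frac{\prod_{i<j}|z_i-z_j|}{\prod_jw(z_j)}
\]
over $[-1,1]^\ell$. These points are distinct. For any other point $z_0\in[-1,1]$, put
\[
t_i:=\frac{w(z_i)}{\prod_{0\le j\le\ell,\ j\ne i}|z_i-z_j|},\qquad 0\le i\le\ell.
\]
The value of $\Phi$ at $z_0,\dots,z_\ell$ with $z_i$ omitted is $t_i$ times a positive factor independent of $i$. Maximality gives $t_i\le t_0$. By the mean value theorem for divided differences,
\[
\frac1{\ell!}\le\bigl|f[z_0,\dots,z_\ell]\bigr|\le\sum_{i=0}^\ell t_i\le(\ell+1)\frac{w(z_0)}{|\omega(z_0)|}.
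\]
Hence $|\omega|\le(\ell+1)!\,(|f|+\eta)$ on $[-1,1]$. Let $\eta\to0$ along a sequence for which the nodes converge.
\end{proof}

\subsection{M\"obius invariance and a weighted energy identity}

For $F\in C_c^\infty(\mathbb R)$ and $\tau\in\mathbb R$, define
\begin{equation}\label{eq:mobius}
F_\tau(y):=(1-\tau y)^{2s}F(x),\qquad x=\frac{y}{1-\tau y},\qquad \tau y<1.
\end{equation}
The following invariance is a consequence of Bol's identity \cite{Bol}, whose short proof we include.

\begin{lemma}[M\"obius invariance]\label{lem:bol}
Under \eqref{eq:mobius}, $F_\tau F_\tau^{(2s+1)}\,dy=FF^{(2s+1)}\,dx$.
\end{lemma}

\begin{proof}
Put $w:=1-\tau y$ and $G_n(y):=w^{n-1}F(x)$, so that $dx=w^{-2}dy$. We claim that $G_n^{(n)}=w^{-n-1}F^{(n)}(x)$. This is clear for $n=0$. If it holds for $n$, then
\[
G_{n+1}^{(n+1)}=(wG_n)^{(n+1)}=wG_n^{(n+1)}-(n+1)\tau G_n^{(n)}=w^{-n-2}F^{(n+1)}(x).
\]
Take $n=2s+1$ and multiply by $F_\tau=G_{2s+1}$.
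\end{proof}

We test the odd-order derivative against an increasing weight, as in Kato's smoothing argument for the Korteweg--de Vries equation \cite{Kato}. For $s\ge1$ and a smooth function $G$, set
\[
\mathcal B[G]:=\frac y2\bigl(G^{(s)}\bigr)^2+sG^{(s-1)}G^{(s)}+\sum_{j=0}^{s-1}(-1)^{s+j}(yG)^{(j)}G^{(2s-j)}.
\]
Note that $\mathcal B[G](0)$ is a fixed quadratic form in $G(0),\dots,G^{(2s)}(0)$.

\begin{lemma}[Local energy bound]\label{lem:local-energy}
Let $s\ge1$, and let $F\in C_c^\infty(\mathbb R)$ satisfy
\[
|F^{(j)}(0)|\le B\quad(0\le j\le2s),\qquad \|F^{(j)}\|_{L^\infty(-2,2)}\le B\quad(0\le j\le s).
\]
Then, for every $0<\tau\le1/4$,
\[
\int_{-2}^2\bigl(F^{(s)}\bigr)^2dx\lesssim\frac1\tau\int_{\mathbb R}|FF^{(2s+1)}|\,dx+\tau B^2 .
\]
\end{lemma}

\begin{proof}
The derivative of the sum in $\mathcal B[G]$ telescopes to $(-1)^syGG^{(2s+1)}-(yG)^{(s)}G^{(s+1)}$. Since $(yG)^{(s)}=yG^{(s)}+sG^{(s-1)}$, we obtain
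\begin{equation}\label{eq:virial}
\mathcal B[G]'=\bigl(s+\tfrac12\bigr)\bigl(G^{(s)}\bigr)^2+(-1)^s\,y\,GG^{(2s+1)}.
\end{equation}
Integrate this identity with $G=F_\tau$ over $[0,1/\tau)$, and with $G=F_{-\tau}$ over $(-1/\tau,0]$. These intervals correspond to $x\ge0$ and $x\le0$, respectively. Since $F$ has compact support, both functions vanish near the outer endpoints. Using $|y|\le1/\tau$ and Lemma~\ref{lem:bol}, we find
\begin{multline}\label{eq:two-halves}
\int_0^{1/\tau}\bigl(F_\tau^{(s)}\bigr)^2dy+\int_{-1/\tau}^0\bigl(F_{-\tau}^{(s)}\bigr)^2dy\\
\le\frac1\tau\int_{\mathbb R}|FF^{(2s+1)}|\,dx+\bigl|\mathcal B[F_\tau](0)-\mathcal B[F_{-\tau}](0)\bigr|.
\end{multline}

By the chain rule, $F_\tau^{(j)}(y)=\sum_{i\le j}c_{j,i}(\tau,y)F^{(i)}(x)$. The coefficients are independent of $F$ and smooth for $|\tau|\le1/4$, $|y|\le2$, and $c_{j,i}(0,y)$ is the Kronecker symbol. Therefore
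\[
F_{\pm\tau}^{(j)}(0)=F^{(j)}(0)+O(\tau B)\qquad(0\le j\le2s),
\]
and the last term of \eqref{eq:two-halves} is $O(\tau B^2)$. Likewise, if $0\le x\le2$, then $y=x/(1+\tau x)$ lies in $[0,2]$, $dx/dy\le4$, and $F_\tau^{(s)}(y)=F^{(s)}(x)+O(\tau B)$. Hence
\[
\int_0^2\bigl(F^{(s)}\bigr)^2dx\lesssim\int_0^{1/\tau}\bigl(F_\tau^{(s)}\bigr)^2dy+\tau^2B^2 .
\]
The same argument with $F_{-\tau}$ applies on $[-2,0]$, and \eqref{eq:two-halves} completes the proof.
\end{proof}

\subsection{Proof of the pointwise inequality}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
For $s=0$, integrate $(f^2)'=2ff'$. Let $s\ge1$ and $f\not\equiv0$. By homogeneity assume $\|f^{(s)}\|_{L^\infty}=1$. We must bound
\[
\varepsilon:=\int_{\mathbb R}|ff^{(2s+1)}|\,dx
\]
from below by a positive constant, and may assume $\varepsilon\le1$.

\emph{Step 1: choice of the scale.}
The function $f$ cannot vanish identically on the open set $\{|f^{(s)}|>1/2\}$. After a translation, we thus have $|f^{(s)}(0)|>1/2$ and $f(0)\ne0$. The dilation $f\mapsto\lambda^{-s}f(\lambda\,\cdot)$ preserves $\varepsilon$, $\|f^{(s)}\|_{L^\infty}$, and $f^{(s)}(0)$, and it multiplies $f^{(j)}(0)$ by $\lambda^{j-s}$. Since $f(0)\ne0$, we can choose $\lambda>0$ so that
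\[
\max_{0\le j<s}4^{j-s}|f^{(j)}(0)|=1 .
\]
Let $\ell<s$ attain the maximum. Taylor's formula and $|f^{(s)}|\le1$ give
\begin{equation}\label{eq:low-bounded}
|f^{(j)}(x)|\le4^{s-j}e^{|x|/4}\qquad(0\le j\le s,\ x\in\mathbb R),
\end{equation}
as well as $|f^{(\ell)}|\ge4^{s-\ell}(2-e^{1/4})\ge1$ on $[-1,1]$. Let $\omega$ be the polynomial supplied by Lemma~\ref{lem:minorant}.

\emph{Step 2: from the point value to an average.}
Put $g(x):=\max\{x,0\}^s/s!$. Then $g\in C^{s-1}\subset C^\ell$, and $|g^{(j)}|\le1$ almost everywhere on $[-1,1]$ for $j\le s$. Let $\Pi$ be the Hermite interpolant of $g$, of degree less than $\ell$, at the zeros of $\omega$, with $\Pi=0$ if $\ell=0$. Its Newton coefficients are bounded by one, so $\Pi$ and its derivatives are $O(1)$ on $[-1,1]$. The interpolation error formula gives
\[
|g-\Pi|\le\frac{|\omega|}{\ell!}\le s|f|\qquad\text{on }[-1,1].
\]
Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and set $\kappa:=\zeta\,(g-\Pi)$. Then $|\kappa|\le s|f|$ on $\mathbb R$. By Leibniz' rule, the distribution $\kappa^{(s+1)}$ is the unit Dirac mass at $0$ plus a function $b$ supported in $[-1,1]$ with $|b|\lesssim1$. Consequently,
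\[
\Bigl|f^{(s)}(0)+\int bf^{(s)}dx\Bigr|=\Bigl|\int\kappa f^{(2s+1)}dx\Bigr|\le s\varepsilon,
\]
and therefore
\begin{equation}\label{eq:point-average}
1\lesssim\varepsilon^2+\int_{-1}^1\bigl(f^{(s)}\bigr)^2dx.
\end{equation}

\emph{Step 3: a point with bounded higher derivatives.}
The zeros of $\omega$ divide $[-1,1]$ into at most $s$ intervals. Let $T$ be the middle half of the longest one, and let $x_*$ be its midpoint. Then $|T|\ge1/s$ and $|\omega|\ge(2s)^{-\ell}$ on $T$. Thus $|f|\gtrsim1$ on $T$, and
\[
\int_T|f^{(2s+1)}|\,dx\lesssim\varepsilon\le1 .
\]
It follows that $f$ differs on $T$ by $O(1)$ from its Taylor polynomial of degree $2s$ at $x_*$. By \eqref{eq:low-bounded}, that polynomial is $O(1)$ on $T$. Equivalence of norms on polynomials now gives
\begin{equation}\label{eq:jet}
|f^{(j)}(x_*)|\lesssim1\qquad(0\le j\le2s).
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{eq:low-bounded} and \eqref{eq:jet}, Lemma~\ref{lem:local-energy} applies to $F=f(x_*+\cdot)$ with $B\lesssim1$. Since $[-1,1]\subset[x_*-2,x_*+2]$ and $\varepsilon\le1$, estimate \eqref{eq:point-average} yields
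\[
1\le C\Bigl(\frac\varepsilon\tau+\tau\Bigr)\qquad(0<\tau\le\tfrac14),
\]
with $C\ge2$ depending only on $s$. The choice $\tau=1/(2C)$ gives $\varepsilon\ge1/(4C^2)$.
\end{proof}

\section{Coercivity on quasi-uniform meshes}\label{sec:coercivity}

The quantities $\hD^{(r)}$ and $Q_k$ do not change when the mesh is dilated. In this section and the next we therefore assume $1\le h_i\le\Lambda$. We write $m:=\lfloor k/2\rfloor+1$, and $S$ denotes the lift from Lemma~\ref{lem:lift}.

\subsection{The two energies}

By \eqref{eq:L0} and \eqref{eq:Lr}, for $1\le p,q\le\infty$,
\begin{equation}\label{eq:transfer}
\|S\|_{L^q}\lesssim\|\bar u\|_{\ell^q},\qquad
\|\hD^{(r)}\|_{\ell^p}\lesssim\|S^{(r)}\|_{L^p}\quad(0\le r<k).
\end{equation}

\begin{proposition}[Quadratic and pointwise energies]\label{prop:energies}
For every $k\ge2$,
\begin{equation}\label{eq:E2}
\|S^{(m)}\|_{L^2}^2+\|\hD^{(m)}\|_{\ell^2}^2\lesssim Q_k(\bar u).
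\end{equation}
If $k$ is even, then also
\begin{equation}\label{eq:Einf}
\|S^{(k/2)}\|_{L^\infty}^2\lesssim Q_k(\bar u).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:L1}, \eqref{eq:Lk}, and \eqref{eq:loc}, we have $\int|S'S^{(l)}|\lesssim Q_k(\bar u)$ for $l=k,k+1$. One of these two orders is $2m-1$, and integration by parts gives $\|S^{(m)}\|_{L^2}^2=|\int S'S^{(2m-1)}|$. The bound on $\hD^{(m)}$ follows from \eqref{eq:transfer} if $k\ge3$, and from \eqref{eq:loc} if $k=m=2$. For \eqref{eq:Einf}, apply Theorem~\ref{thm:key} with $f=S'$ and $s=k/2-1$.
\end{proof}

\subsection{The second-order case}

At order two there is a further estimate, which explains why this order is exceptional among the even ones. For $q=\infty$ it is the continuous form of the known second-order result \cite{FjHandbook}.

\begin{lemma}[Second-order interpolation]\label{lem:second}
If $1\le q\le\infty$ and $3/p=1+1/q$, then every real $v\in C_c^\infty(\mathbb R)$ satisfies
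\[
\|v'\|_{L^p}^3\lesssim\|v\|_{L^q}\int_{\mathbb R}|v'v''|\,dx .
\]
\end{lemma}

\begin{proof}
In each component of $\{v'\ne0\}$, start at any point and move to the right, making a cut whenever $|v'|$ has first doubled or halved since the previous cut. Do the same to the left. Since $\log|v'|$ is continuous on the component and tends to $-\infty$ at its ends, the resulting intervals exhaust it. On each such interval $J$ there is $t>0$ with
\[
t/2\le|v'|\le2t,\qquad \int_J|v'v''|\,dx\ge\tfrac38t^2 .
\]
As $v$ is monotone on $J$, we have $|v|\ge t|J|/8$ on at least half of $J$. Hence
\[
\|v'\|_{L^p(J)}^3\le8t^3|J|^{1+1/q}\lesssim\|v\|_{L^q(J)}\int_J|v'v''|\,dx .
\]
Raise this to the power $p/3$ and sum over $J$, using H\"older's inequality with $\frac p{3q}+\frac p3=1$.
\end{proof}

\subsection{The general estimate}

We use the classical Gagliardo--Nirenberg inequality \cite{Nirenberg} in the following form; see also \cite[Theorem~1]{Marbach}. For integers $0\le r<l$, exponents $p,q,t\in[1,\infty]$, $r/l\le\theta\le1$, and $v\in C_c^\infty(\mathbb R)$,
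\begin{equation}\label{eq:GN}
\|v^{(r)}\|_{L^p}\lesssim\|v\|_{L^q}^{1-\theta}\|v^{(l)}\|_{L^t}^\theta
\qquad\text{if}\quad\frac1p=\frac{1-\theta}q+\frac\theta t+r-l\theta .
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:A}]
Fix $r$ and $q$, and define
\[
\frac1{p_*(\theta)}:=\frac{1-\theta}q+\frac\theta2-\delta_*(\theta)\le1 .
\]
The hypothesis reads $1/p\le1/p_*(\theta)$. Since $\ell^p$ norms decrease with $p$, it suffices to prove \eqref{eq:GNQ} with $p=p_*(\theta)$ whenever $1/p_*(\theta)\ge0$. Call $\theta$ \emph{good} if $1/p_*(\theta)\ge0$ and this estimate holds. By H\"older's inequality, if $\delta_*$ is affine on an interval with good endpoints, then the whole interval is good. The value $\theta=0$ is good by Lemma~\ref{lem:dd}(a).

Suppose first that $r\ge m$. Then $\delta_*\equiv0$, and $\theta=1$ is good by Lemma~\ref{lem:dd}(a) and \eqref{eq:E2}. This settles the case. From now on $r<m\le k$, so that \eqref{eq:transfer} allows us to work with $S$.

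Let $k=2m-1$ be odd. Then $\delta_*(\theta)=\max\{0,m\theta-r\}$. Every $\theta\ge r/m$ with $1/p_*(\theta)\ge0$ is good, by \eqref{eq:GN} with $(l,t)=(m,2)$ and \eqref{eq:E2}. This includes $\theta=r/m$, and hence $[0,r/m]$ is good as well.

Let $k=2m-2$ be even, and put
\[
\theta_1:=\begin{cases}r/m,&k\ge4,\\ 2r/3,&k=2,\end{cases}
\qquad \theta_2:=\frac{2r}k\le1 .
\]
Then $\delta_*$ vanishes on $[0,\theta_1]$, is affine on $[\theta_1,\theta_2]$, and equals $\frac{k+1}2\theta-r$ on $[\theta_2,1]$. On the last interval,
\[
\frac1{p_*(\theta)}=\frac{1-\theta}q+r-\frac k2\theta .
\]
If $r<k/2$, every $\theta\ge\theta_2$ for which this number is nonnegative is good, by \eqref{eq:GN} with $(l,t)=(k/2,\infty)$ and \eqref{eq:Einf}. This includes $\theta_2$. If $r=k/2$, then $\theta_2=1$ and $p_*(1)=\infty$, so $\theta_2$ is good by \eqref{eq:Einf} itself.

It remains to check $\theta_1$. For $k\ge4$, use \eqref{eq:GN} with $(l,t)=(m,2)$ and \eqref{eq:E2}. For $k=2$, either $r=0$ and $\theta_1=0$, or $r=1$ and $\theta_1=2/3$. In the latter case, use Lemma~\ref{lem:second} and $\int|S'S''|\lesssim Q_2(\bar u)$.
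\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:B}]
For $r=1$, $p=q=\infty$, and $\theta=2/k$, we have $\delta=\delta_*(\theta)=1/k$. Thus \eqref{eq:GNQ} gives the first estimate in \eqref{eq:repaired}. The second follows from $\sum|a_i|^{k+1}\le\TV(\bar u)\|a\|_{\ell^\infty}^k$, and it implies the upper bound in terms of $V$.

If $\bar u$ is supported in $M$ consecutive cells, then at most $M+1$ jumps are nonzero and $U\le M\|a\|_{\ell^\infty}$. The first estimate in \eqref{eq:repaired} therefore gives $K_{k,k}(M)\lesssim M$. It also gives $\|a\|_{\ell^\infty}^2\lesssim M^{k-2}Q_k(\bar u)$, whence $K_{k,2}(M)\lesssim M^{k-1}$. For $p\ge p_k$, the estimate \eqref{eq:GNQ} gives $K_{k,p}(M)\lesssim1$. The asserted exponent of $M$ is affine in $p$ on $[2,k]$ and on $[k,p_k]$, so H\"older's inequality supplies the remaining cases.
\end{proof}

\section{Sharpness: truncated Euler splines}\label{sec:sharp}

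Each entry of the maximum in \eqref{eq:deltastar} comes from one family of data: isolated spikes, a single smooth bump, and a long train of polynomial arcs. The third family is the Euler-polynomial construction of \cite[Section~4]{LW}, written in terms of the Euler spline \cite{Schoenberg}. We change it in one respect. The train is switched off smoothly over a whole arc, which for $k\ge6$ costs much less dissipation than an abrupt end.

\subsection{The test data}

Fix $\chi\in C^\infty(\mathbb R)$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1/3]$, and $\chi=1$ on $[2/3,\infty)$.

\begin{lemma}[Bumps and Euler trains]\label{lem:tests}
There is $L_0=L_0(k,\Lambda)$ such that the following hold for $L\ge L_0$, all $0\le r<k$, and all $1\le p\le\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every $k\ge2$ there are data, supported in $O(L)$ consecutive cells, with
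\[
\|\hD^{(r)}\|_{\ell^p}\asymp L^{1/p-r},\qquad Q_k(\bar u)\lesssim L^{-k}.
\]
\item For even $k\ge4$ and every integer $n\ge1$ there are data, supported in $O(nL)$ consecutive cells, with
\[
\|\hD^{(r)}\|_{\ell^p}\asymp(nL)^{1/p}L^{-r},\qquad Q_k(\bar u)\lesssim(n+L)L^{-k-1}.
\]
\end{enumerate}
The data do not depend on $r$ or $p$.
\end{lemma}

\begin{proof}
In both cases $\bar u$ consists of the cell averages of $v(x/L)$ for a suitable profile $v$.

(i) Take $v(x):=\chi(x)\chi(2-x)$. Lemma~\ref{lem:dd}(c) gives $\hD_j^{(r)}\lesssim L^{-r}$ for $r\le k$. Each $v^{(r)}$ has one sign and is bounded away from zero on some interval, so the reverse bound holds for $\gtrsim L$ indices. By \eqref{eq:loc}, $Q_k(\bar u)\lesssim L\cdot L^{-1}L^{-k}$.

(ii) Let
\[
E(x):=\sum_{\nu\ge1\text{ odd}}\frac{\cos(\pi\nu x)}{\nu^k},\qquad v(x):=\chi(x)\,\chi(n+2-x)\,E(x).
\]
The derivative $E^{(k-2)}$ is a nonzero multiple of the $2$-periodic function equal to $1-2|x|$ on $[-1,1]$. Thus $E\in W^{k-1,\infty}(\mathbb R)$, and $E$ is a polynomial of degree exactly $k-1$ between consecutive integers. The series also shows that $E(x+1)=-E(x)$ and that $E'$ vanishes at the integers.

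The profile $v$ is supported in $[0,n+2]$, equals $E$ on $[2/3,n+4/3]$, and is bounded in $W^{k-1,\infty}$ uniformly in $n$. Hence $\hD_j^{(r)}\lesssim L^{-r}$ for $r<k$. Choose a closed interval $T\subset(0,1)$ on which none of $E,\dots,E^{(k-1)}$ vanishes. The reverse bound holds for the $\gtrsim nL$ windows contained in the intervals $L(T+\nu)$, $1\le\nu\le n$. This proves the norm estimates.

We estimate the dissipation through \eqref{eq:loc}. There are $O(n)$ windows $\mathcal W_j^{(k)}$ that contain a knot $L\nu$ with $1\le\nu\le n+1$. Since $v'(\nu)=0$ and $v''$ is bounded, such a window has $A_j\lesssim L^{-2}$. By Lemma~\ref{lem:dd}(a), it also has $\hD_j^{(k)}\lesssim L^{1-k}$. These windows contribute $O(nL^{-k-1})$.

On every other window $v(x/L)$ is smooth. Its $k$th derivative is $O(L^{-k})$ there, and it vanishes unless the window meets $(0,L)$ or $((n+1)L,(n+2)L)$. Thus $O(L)$ further windows contribute, each $O(L^{-1}L^{-k})$.
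\end{proof}

\subsection{Necessity and the lower bounds}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:A}]
Assume \eqref{eq:GNQ}. Let $\bar u$ equal one at $n$ cells whose mutual index distances exceed $k+r$, and zero elsewhere. Then $\|\bar u\|_{\ell^q}=n^{1/q}$, $Q_k(\bar u)\lesssim n$, and $\|\hD^{(r)}\|_{\ell^p}\ge n^{1/p}$ by Lemma~\ref{lem:dd}(b). Letting $n\to\infty$ gives $\delta\ge0$. If $r\ge k$, then $\delta_*\equiv0$ and we are done.

Let $r<k$. Insert the data of Lemma~\ref{lem:tests}(i) and let $L\to\infty$. This gives
\[
\frac1p-r\le\frac{1-\theta}q-\frac{k\theta}2,\qquad\text{that is,}\qquad\delta\ge\frac{k+1}2\theta-r .
\]
For even $k\ge4$, the data of Lemma~\ref{lem:tests}(ii) with $n=L\to\infty$ give
\[
\frac2p-r\le\frac{2(1-\theta)}q-\frac{k\theta}2,\qquad\text{that is,}\qquad\delta\ge\frac{k+2}4\theta-\frac r2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:B}]
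Write $\mathcal R_p:=\sum_i|a_i|^p/(U^{p-2}Q_k(\bar u))$. A single spike has $\TV(\bar u)=2U$ and $\mathcal R_p\gtrsim1$. Hence all the best constants are $\gtrsim1$, and we may assume that $M$ and $V$ are large.

The bump has $U\asymp1$ and $\mathcal R_p\gtrsim L^{k+1-p}$. Taking $L$ to be a small multiple of $M$ gives $K_{k,p}(M)\gtrsim M^{k+1-p}$. For even $k\ge4$ and $n\le L$, the Euler train has
\[
U\asymp1,\qquad \TV(\bar u)\asymp n,\qquad \mathcal R_p\gtrsim nL^{k+1-p}.
\]
With a small constant $c>0$, the choice $n=L=\lfloor c\sqrt M\rfloor$ gives $K_{k,p}(M)\gtrsim M^{(k+2-p)/2}$. The choice $n=\lfloor cV\rfloor$, $L=\max\{n,L_0\}$ gives $\TV(\bar u)\le VU$ and $\mathcal R_{k+1}\gtrsim V$.
\end{proof}

\section{Graded meshes and the three-cell condition}\label{sec:mesh}

We return to a general $\Lambda$-graded mesh. Constants may now also depend on $\gamma$ and $\Gamma$.

\subsection{Coercivity under the three-cell condition}

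Condition \eqref{eq:three} ensures that, on at least one side of each cell, the mesh does not become too fine too soon. On that side a large jump cannot be continued polynomially without exceeding the amplitude, so some nearby $k$th difference must be large.

\begin{lemma}[One-sided control of a jump]\label{lem:one-sided}
Assume \eqref{eq:three} and $U\le1$. There is $C_1\ge1$ such that, for all $i\in\mathbb Z$ and $R\ge1$, with $N:=R^{1/\gamma}$,
\begin{equation}\label{eq:one-sided}
|a_i|\le\frac{C_1}R\Bigl(1+N^{k-1}\sum_{|j-i|\le C_1N}\hD_j^{(k)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $J^+$ be the shortest run of consecutive cells that begins with $I_i$ and has length at least $Rh_i$. Let $J^-$ be the shortest such run that ends with $I_i$. By minimality and grading, $Rh_i\le|J^\pm|\le(1+\Lambda)Rh_i$.

Let $I_l$ and $I_n$ be smallest cells of $J^-$ and $J^+$, respectively. Then $l\le i\le n$ and $H_{l,n}\lesssim Rh_i$, so \eqref{eq:three} gives
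\[
\max\{h_l,h_n\}^\gamma\ge\Gamma^{-1}h_iH_{l,n}^{\gamma-1}\gtrsim h_i^\gamma R^{\gamma-1}.
\]
Thus in one of the two runs, which we call $J$, every cell has width $\gtrsim|J|/N$. In particular, $J$ has $O(N)$ cells.

Subtracting from the lift $S$ its Taylor polynomial of degree $k-1$ at a point of $J$, and applying Markov's inequality to that polynomial, we get
\[
|J|\,\|S'\|_{L^\infty(J)}\lesssim\|S\|_{L^\infty(J)}+|J|^{k-1}\|S^{(k)}\|_{L^1(J)}
\lesssim1+\sum_{I_j\subset J}\Bigl(\frac{|J|}{h_j}\Bigr)^{k-1}\hD_j^{(k)}.
\]
The second inequality uses \eqref{eq:L0} and \eqref{eq:Lk}. Finally, $|a_i|\lesssim h_i\|S'\|_{L^\infty(J)}$ by \eqref{eq:Lr}, and $h_i\le|J|/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(i)}]
Normalize $U=1$. For $0<t\le2$, apply \eqref{eq:one-sided} with $R=2C_1/t$. If $|a_i|>t$, the second term in the parentheses exceeds one. The Cauchy--Schwarz inequality then gives
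\[
1\lesssim N^{2k-1}\sum_{|j-i|\le C_1N}\bigl(\hD_j^{(k)}\bigr)^2 .
\]
Summing over these $i$ and using \eqref{eq:loc}, we obtain
\[
\#\{i:|a_i|>t\}\lesssim N^{2k}Q_k(\bar u)\lesssim t^{-2k/\gamma}Q_k(\bar u).
\]
Multiply by $pt^{p-1}$ and integrate over $0<t\le2$. The integral converges for $p>2k/\gamma$.
\end{proof}

\subsection{Ramps and the necessity of the condition}

As in the tent construction of \cite{LW}, we place the corners of a piecewise affine profile in small cells. Since the mesh is now prescribed, we use two ramps: the first carries the jump to be tested, and the second restores compact support at negligible cost.

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(ii)}]
Here constants may also depend on the constant in \eqref{eq:enotv}. For $l\le n$, put $\varepsilon_{l,n}:=\max\{h_l,h_n\}/H_{l,n}$. If $\inf\varepsilon_{l,n}>0$, then \eqref{eq:three} holds for every $\gamma$. We may therefore fix pairs $(l_\nu,n_\nu)$ with $\varepsilon_{l_\nu,n_\nu}\to0$.

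Let $\rho_{l,n}$ be the continuous function that equals $0$ to the left of $I_l$, equals $1$ to the right of $I_n$, and is affine in between. Let $\bar\rho_{l,n}$ be its cell averages. By Lemma~\ref{lem:dd}(c), $\hD_j^{(k)}(\bar\rho_{l,n})=0$ unless $\{j,\dots,j+k\}$ contains $l$ or $n$. For these at most $2k+2$ indices, Lemma~\ref{lem:dd} and grading give
\begin{equation}\label{eq:ramp}
\hD_j^{(k)}(\bar\rho_{l,n})\lesssim A_j(\bar\rho_{l,n})\lesssim\varepsilon_{l,n}.
\end{equation}

The slope of $\rho_{l_\nu,n_\nu}$ tends to zero uniformly on bounded sets. Indeed, only finitely many runs of cells of bounded length meet a given bounded set, and each occurs for only finitely many $\nu$, because $\varepsilon_{l_\nu,n_\nu}\to0$. Hence $A_j(\bar\rho_{l_\nu,n_\nu})\to0$ for each fixed $j$.

Now fix $l\le i<n$ and set $\bar u^\nu:=\bar\rho_{l,n}-\bar\rho_{l_\nu,n_\nu}$. These data are compactly supported and bounded by one. By \eqref{eq:loc} and \eqref{eq:ramp},
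\begin{align*}
Q_k(\bar u^\nu)&\lesssim\sum_j\bigl(A_j(\bar\rho_{l,n})+A_j(\bar\rho_{l_\nu,n_\nu})\bigr)\hD_j^{(k)}(\bar\rho_{l,n})+\sum_j\hD_j^{(k)}(\bar\rho_{l_\nu,n_\nu})\\
&\lesssim\varepsilon_{l,n}^2+o(1)\qquad(\nu\to\infty).
\end{align*}
The $i$th jump of $\bar u^\nu$ tends to $(h_i+h_{i+1})/(2H_{l,n})$. Therefore \eqref{eq:enotv} yields $(h_i/H_{l,n})^p\lesssim\varepsilon_{l,n}^2$, which is \eqref{eq:three} with $\gamma=2/p$. The remaining case $i=n$ follows from $h_n/H_{l,n}\le\varepsilon_{l,n}\le1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

On quasi-uniform meshes, ENO dissipation of odd order satisfies the same inequalities \eqref{eq:GNQ} as the quadratic energy of order $(k+1)/2$. At even orders $k\ge4$, the valid inequalities are generated by two quantities: the quadratic energy of order $k/2+1$ and the maximum of the differences of order $k/2$. The first fixes the exponent $k+2$. The second restricts the failure of the ENO--TV conjecture to oscillatory data and determines its size. On graded meshes, the three-cell condition decides whether any ENO--TV estimate exists. Theorem~\ref{thm:C} does not identify the optimal exponent on a given non-quasi-uniform mesh, and we leave that question open.

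\appendix
\section{Construction of the smooth lift}\label{app:lift}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We blend moving interpolants, following the idea of \cite[Appendix~A.1]{LW}. Let $P_j$ be the polynomial of degree less than $k$ with averages $\bar u_j,\dots,\bar u_{j+k-1}$ on $I_j,\dots,I_{j+k-1}$. It exists and is unique, because a polynomial with zero average on $k$ disjoint intervals has $k$ zeros. With the cutoff $\chi$ of Section~\ref{sec:sharp}, define
\[
S(x):=P_j(x)+\chi\Bigl(\frac{x-x_{j-1/2}}{h_j}\Bigr)\bigl(P_{j+1}-P_j\bigr)(x),\qquad x\in\overline{I_j}.
\]
Then $S=P_j$ near $x_{j-1/2}$, and $P_j=0$ for large $|j|$. Hence $S\in C_c^\infty(\mathbb R)$.

The four estimates are invariant under translation and dilation, so assume $I_j=(0,1)$. The widths $h_{j+1},\dots,h_{j+k}$ then lie in the compact interval $[\Lambda^{-k},\Lambda^k]$. The linear map $(\bar u_j,\dots,\bar u_{j+k})\mapsto(P_j,P_{j+1})$ depends continuously on them, and so it is uniformly bounded. Consequently,
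\begin{equation}\label{eq:stab}
\|S^{(l)}\|_{L^\infty(I_j)}\lesssim\max_{0\le\nu\le k}|\bar u_{j+\nu}|\qquad(0\le l\le k+1),
\end{equation}
which contains \eqref{eq:L0}.

Subtracting from the data the averages of a polynomial of degree less than $k$ subtracts that polynomial from $S$. If we subtract the constant $\bar u_j$, then \eqref{eq:stab} gives \eqref{eq:L1}. If we subtract $P_j$, the local data become $(0,\dots,0,b)$, while $S^{(k)}$, $S^{(k+1)}$, and $D_j^{(k)}$ are unchanged. Lemma~\ref{lem:dd}(b) gives $|b|\le\hD_j^{(k)}$, and \eqref{eq:stab} yields \eqref{eq:Lk}.

Finally, let $r<k$. By Lemma~\ref{lem:dd}(c) and equivalence of norms on polynomials of degree less than $k$,
\[
\hD_j^{(r)}\lesssim\|P_j^{(r)}\|_{L^\infty(\mathcal W_j^{(r)})}\lesssim\|P_j^{(r)}\|_{L^1(0,1/3)}.
\]
Since $S=P_j$ on $(0,1/3)$, this proves \eqref{eq:Lr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol}
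G. Bol, \emph{Invarianten linearer Differentialgleichungen}, Abh. Math. Sem. Univ. Hamburg 16 (1949), 1--28.

\bibitem{CCW}
A. Carbery, M. Christ, and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{CF}
N. Chatterjee and U. S. Fjordholm, \emph{Convergence of second-order, entropy stable methods for multi-dimensional conservation laws}, ESAIM Math. Model. Numer. Anal. 54 (2020), 1415--1428.

\bibitem{FjThesis}
U. S. Fjordholm, \emph{High-order accurate entropy stable numerical schemes for hyperbolic conservation laws}, Ph.D. thesis, ETH Zurich, Diss. No.~21025, 2013.

\bibitem{FjHandbook}
U. S. Fjordholm, \emph{Stability properties of the ENO method}, Handb. Numer. Anal. 17, Elsevier, 2016, pp.~123--145.

\bibitem{FMTtecno}
U. S. Fjordholm, S. Mishra, and E. Tadmor, \emph{Arbitrarily high-order accurate entropy stable essentially nonoscillatory schemes for systems of conservation laws}, SIAM J. Numer. Anal. 50 (2012), 544--573.

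\bibitem{FMT}
U. S. Fjordholm, S. Mishra, and E. Tadmor, \emph{ENO reconstruction and ENO interpolation are stable}, Found. Comput. Math. 13 (2013), 139--159.

\bibitem{Harten}
A. Harten, B. Engquist, S. Osher, and S. R. Chakravarthy, \emph{Uniformly high order accurate essentially non-oscillatory schemes, III}, J. Comput. Phys. 71 (1987), 231--303.

\bibitem{Kato}
T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, in Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, pp.~93--128.

\bibitem{LW}
Z. Li and K. Wu, \emph{Structure of ENO entropy dissipation: parity dichotomy for the ENO--TV conjecture and shift cohomology}, arXiv:2607.19283, 2026.

\bibitem{LWcomp}
Z. Li and K. Wu, \emph{Compactness and convergence theory for entropy stable ENO schemes of arbitrarily high order}, preprint, 2026, as cited in \cite{LW}.

\bibitem{Marbach}
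F. Marbach, \emph{A family of interpolation inequalities involving products of low-order derivatives}, arXiv:2306.06668.

\bibitem{Nirenberg}
L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) 13 (1959), 115--162.

\bibitem{Rogers}
K. M. Rogers, \emph{Sharp van der Corput estimates and minimal divided differences}, Proc. Amer. Math. Soc. 133 (2005), 3543--3550.

\bibitem{Schoenberg}
I. J. Schoenberg, \emph{Cardinal Spline Interpolation}, SIAM, Philadelphia, 1973.

\end{thebibliography}
\end{document}
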